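\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Completeness of restricted shifts]
{A short proof of the restricted shift completeness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baranov, Belov and Borichev
which settled the Carlsson--Sundberg problem on restricted shifts in
$L^2[0,1]$. The Phragm\'en--Lindel\"of principle and Bessel's
inequality take the place of Beurling--Malliavin theory.
\end{abstract}

\maketitle

For $f\in L^2[0,1]$, extended by zero to the real line, write
$$
\hat f(z)=\int_0^1 f(x)e^{izx}\,dx,\qquad \tau_tf(x)=f(x-t).
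$$
Every zero $\lambda$ of $\hat f$ gives an exponential
$\overline{e^{i\lambda x}}$ orthogonal to all the shifts of $f$ that
remain inside $[0,1]$. Carlsson and Sundberg asked, for simple zeros and
$\conv(\supp f)=[0,1/2]$, whether these exponentials and shifts together
span $L^2[0,1]$. Baranov, Belov and Borichev \cite{rs} showed that they
do, in the following generality.\footnote{In the statement of
\cite[Theorem 1]{rs} the exponentials are printed without the bar. The
system proved to be complete there, \cite[(1)]{rs}, is built from the
reproducing kernels at the points $\lambda_k$ and corresponds to
\eqref{family}. For real $f$ the bar makes no difference, since the
divisor is invariant under $\lambda\mapsto-\bar\lambda$. For complex $f$
it is needed. Indeed, if $a=3/4$ and
$f=\mathbf 1_{[0,1/4]}+i\mathbf 1_{[1/2,3/4]}$, then $\int f\,\tau_tf=0$
for $0\le t\le1/4$, so $\bar f$ is orthogonal to these shifts and to all
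$x^se^{i\lambda_kx}$, $0\le s<n_k$.}

\begin{theorem}\label{main}
Suppose that $f\in L^2[0,1]$ and $\conv(\supp f)=[0,a]$, where $0<a<1$.
Let $\lambda_k$ be the zeros of $\hat f$ and $n_k$ their multiplicities.
Then the linear span of
\begin{equation}\label{family}
\bigl\{x^s\,\overline{e^{i\lambda_kx}}\bigr\}_{k,\;0\le s<n_k}
\cup\{\tau_tf\}_{0\le t\le1-a}
\end{equation}
is dense in $L^2[0,1]$.
\end{theorem}

The proof in \cite{rs} depends on a result about zeros of discrete
Cauchy transforms \cite[Proposition 3.1]{bbb}, on the description of
P\'olya sequences by Mitkovski and Poltoratski \cite{mp}, and on the
Makarov--Poltoratski form of the second Beurling--Malliavin theorem
\cite{pm}. So does its adaptation in \cite{abb}, and we know of no other
proof. The argument below uses only textbook facts on entire functions.

We keep the starting point of \cite{bbb,rs}: divide by $\hat f$, make
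the quotient $S$ real, and compare two Cauchy transforms to obtain an
entire function $R$ of zero exponential type. However, we integrate over
the line instead of summing over a lattice, and this makes both
transforms bounded. Two observations then finish the proof. The first
is the lemma below, which shows that $R$ is constant without any
information on the zeros of $S$. The second is that, for constant $R$,
Bessel's inequality leaves $S$ with too few zeros.

Throughout, $y$ stands for $\im z$, and $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ refer to $L^2(\RR)$.

\begin{lemma}\label{liouville}
Let $R$ and $S$ be entire functions, with $R$ of zero exponential type.
If, for some $b,M>0$,
\begin{equation}\label{bound}
|R(z)|\le M\bigl(1+|S(z)|e^{-b|y|}\bigr),\qquad z\in\CC,
\end{equation}
then $R$ is constant.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that a nonzero $h\in L^2[0,1]$ is orthogonal to \eqref{family},
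and put
$$
b=\frac{1-a}{2}>0,\qquad F(z)=e^{-iaz/2}\hat f(z),\qquad
H(z)=e^{-iz/2}\hat h(z),\qquad S=\frac HF.
$$
Orthogonality to the first part of \eqref{family} means precisely that
$S$ is entire. By Plancherel's theorem, for all real $t$,
\begin{equation}\label{planch}
\begin{aligned}
\int_\RR S(x)|F(x)|^2e^{-itx}\,dx&=2\pi\langle h,\tau_{b+t}f\rangle,\\
\int_\RR |H(x)|^2e^{-itx}\,dx&=2\pi\langle h,\tau_th\rangle.
\end{aligned}
\end{equation}
Both expressions are bounded in $t$ and vanish for $|t|\ge1$.
Orthogonality to the shifts means precisely that the first one also
vanishes for $|t|\le b$.

We begin with the standard growth estimate
\begin{equation}\label{growth}
\log|S(z)|\le b|y|+o(|z|),\qquad |z|\to\infty.
\end{equation}
The function $F$ is bounded on $\RR$. Since $\conv(\supp f)=[0,a]$, the
Paley--Wiener theorem shows that its type is exactly $a/2$ in both the
upper and the lower half-plane. By the Ahlfors--Heins theorem
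\cite[\S7.2]{boas}, it follows that
$r^{-1}\log|F(re^{i\theta})|\to\frac a2|\sin\theta|$ as $r\to\infty$,
for almost every $\theta$. Also, $|H(z)|\le\|h\|e^{|y|/2}$. Being an
entire quotient of functions of exponential type, $S$ is of exponential
type \cite[Lecture 2]{levin}, and we see that its indicator is at most
$b|\sin\theta|$ almost everywhere. The indicator is continuous and
majorizes $r^{-1}\log|S(re^{i\theta})|$ up to $o(1)$, uniformly in
$\theta$ \cite[Lecture 8]{levin}. This gives \eqref{growth}.

We may assume that $S$ is real on $\RR$. Indeed, let
$S^*(z)=\overline{S(\bar z)}$. The function $FS^*$ belongs to $L^2(\RR)$
and, by \eqref{growth}, has type at most $1/2$. Hence it equals
$e^{-iz/2}\hat h_1$ for some $h_1\in L^2[0,1]$. Conjugating the first
integral in \eqref{planch}, we see that $h_1$ is orthogonal to
\eqref{family} as well. Now replace $h$ by a nonzero one among $h+h_1$
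and $i(h-h_1)$.

For $z\notin\RR$, consider the Cauchy transforms
$$
A(z)=\int_\RR\frac{S(x)|F(x)|^2}{x-z}\,dx,\qquad
C(z)=\int_\RR\frac{|H(x)|^2}{x-z}\,dx.
$$
If $y>0$, then $(x-z)^{-1}=i\int_0^\infty e^{it(z-x)}\,dt$, so
\eqref{planch} and Fubini's theorem give
$$
A(z)=2\pi i\int_b^1\langle h,\tau_{b+t}f\rangle e^{itz}\,dt,\qquad
C(z)=2\pi i\int_0^1\langle h,\tau_th\rangle e^{itz}\,dt.
$$
Since $A(\bar z)=\overline{A(z)}$ and $C(\bar z)=\overline{C(z)}$, there
is $M>0$ such that
\begin{equation}\label{AC}
|A(z)|\le Me^{-b|y|},\qquad |C(z)|\le M,\qquad z\notin\RR.
\end{equation}
Next, define\footnote{Integrating a difference quotient against an
annihilating measure is a classical device in weighted approximation;
see \cite[Chapter VI]{koosis}. The orthogonal system $\{u_\mu\}$ used
below is modelled on the orthogonal sets in de Branges spaces
\cite[Theorem 22]{deb}.}
$$
R(z)=\int_\RR\frac{S(x)-S(z)}{x-z}\,S(x)|F(x)|^2\,dx,\qquad z\in\CC.
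$$
For $z$ in a compact set the difference quotient is $O(1+|S(x)|)$, so
the integrand is dominated by a multiple of $|FH|+|H|^2\in L^1(\RR)$.
Thus $R$ is entire. It is real on $\RR$, and $R=C-SA$ off $\RR$. By
\eqref{AC} and continuity, $R$ satisfies \eqref{bound}, and then
\eqref{growth} shows that it has zero exponential type. By
Lemma~\ref{liouville}, $R$ is equal to a real constant $c$.

Therefore $C-c=SA$, and for $z\notin\RR$ we obtain
\begin{equation}\label{lower}
0<|y|\int_\RR\frac{|H(x)|^2}{|x-z|^2}\,dx=|\im C(z)|
\le|C(z)-c|\le M|S(z)|e^{-b|y|}.
\end{equation}
In particular, the zero set $Z$ of $S$ lies on the real line. Taking
$z=\mu+iy$ with $\mu\in Z$ and $y\to0$, we see that the zeros are
simple. Taking $z=iy$, we find $\delta>0$ such that
\begin{equation}\label{large}
|S(iy)|\ge\delta\,\frac{e^{by}}{y},\qquad y\ge1.
\end{equation}

It remains to show that $Z$ is too sparse for such growth. Consider the
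following nonzero elements of $L^2(\RR)$:
$$
g(x)=\frac{H(x)}{x+i},\qquad u_\mu(x)=\frac{H(x)}{x-\mu},\quad \mu\in Z.
$$
For $\mu\in Z$ we have $\int_\RR|H(x)|^2(x-\mu)^{-1}dx=R(\mu)=c$. Hence,
by partial fractions,
$$
(\mu-\nu)\langle u_\mu,u_\nu\rangle=c-c=0,\qquad
(\mu-i)\langle u_\mu,g\rangle=c-C(i),\qquad \mu,\nu\in Z.
$$
So the functions $u_\mu$ are pairwise orthogonal. Furthermore,
$H'\in L^2(\RR)$ because $h$ has compact support. The function
$|H(x)|^2/(x-\mu)$ is smooth and tends to zero at $\pm\infty$, so
integration by parts gives
$$
\|u_\mu\|^2=\int_\RR\frac{(|H|^2)'(x)}{x-\mu}\,dx
=2\re\langle u_\mu,H'\rangle.
$$
By the Cauchy--Schwarz and Bessel inequalities,
$$
\sum_{\mu\in Z}\frac{|c-C(i)|}{|\mu-i|}
=\sum_{\mu\in Z}|\langle u_\mu,g\rangle|
\le2\sum_{\mu\in Z}\frac{|\langle u_\mu,g\rangle|}{\|u_\mu\|}\cdot
\frac{|\langle u_\mu,H'\rangle|}{\|u_\mu\|}
\le2\|g\|\,\|H'\|.
$$
Since $C(i)\ne c$ by \eqref{lower}, we conclude that
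$\sum_{\mu\in Z\setminus\{0\}}1/|\mu|<\infty$. The Hadamard
factorization of $S$ can therefore be written as
$$
S(z)=pz^me^{qz}\prod_{\mu\in Z\setminus\{0\}}\Bigl(1-\frac z\mu\Bigr),
$$
where $p$ and $q$ are real because $S$ is real on $\RR$. The product,
which may be finite or empty, has genus zero and hence zero exponential
type. Thus $\log|S(iy)|=o(y)$ as $y\to+\infty$, which is incompatible
with \eqref{large}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{liouville}]
We combine the Phragm\'en--Lindel\"of principle with Landau's trick of
passing to high powers. Dividing $R$ by $M$, we may assume that $M=1$.
Let $\Omega=\{z:|R(z)|>2\}$. By \eqref{bound}, we have
$|S(z)|\ge e^{b|y|}\ge1$ on $\overline\Omega$. Fix an integer $n\ge1$
and set
$$
v=\log^+\frac{|R/2|^n}{|S|}\quad\text{on }\Omega,\qquad
v=0\quad\text{on }\CC\setminus\Omega.
$$
The function $v$ is nonnegative, is subharmonic in $\Omega$, and tends
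to zero at every point of $\partial\Omega$. Hence it is continuous and
subharmonic in $\CC$. Moreover,
$$
v(z)\le\max\bigl(0,\;n\log|R(z)|-b|y|\bigr).
$$
As $R$ has zero type, it follows that $v(z)=o(|z|)$ as $|z|\to\infty$,
and that $v(iy)=0$ for all large $|y|$. In particular, $v$ is bounded on
the imaginary axis. By the Phragm\'en--Lindel\"of principle, applied in
the right and in the left half-plane, $v$ is bounded in $\CC$. A bounded
subharmonic function in the plane is constant, so $v\equiv0$.

Thus $|R/2|^n\le|S|$ on $\Omega$ for every $n$. Letting $n\to\infty$, we
see that $\Omega$ is empty. By Liouville's theorem, $R$ is constant.
\end{proof}

\end{document}
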